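\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Stein's spherical maximal operators]{A short proof of the $L^p$ bounds for Stein's spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M^\alpha$ denote Stein's spherical maximal operator of complex order $\alpha$ on $\Rn$, and let $p\geq 2$. Liu, Shen, Song and Yan proved that $L^p$-boundedness of $\M^\alpha$ forces
$\re\alpha\geq\max\{1/p-(n-1)/2,\,-(n-1)/p\}$,
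and that strict inequality is sufficient when $n=2$. We give a short proof of both statements. Necessity follows from one fractional integral identity and the volumes of two pairs of sets. Sufficiency follows from the planar local smoothing theorem by H\"older's inequality and an integration by parts in one variable. Neither Bessel asymptotics nor Fourier integral operators are needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1976 Stein \cite{St} embedded the spherical means on $\Rn$, $n\geq2$, in the family
\begin{equation}\label{e1.1}
\M_t^\alpha f(x)=\frac1{\Gamma(\alpha)}\int_{|y|<1}(1-|y|^2)^{\alpha-1}f(x-ty)\dd y,\qquad t>0.
\end{equation}
For a Schwartz function $f$, the integral converges when $\re\alpha>0$ and continues to an entire function of $\alpha$. Up to constants, $\alpha=1$ gives averages over balls and $\alpha=0$ gives averages over spheres. Writing $\M^\alpha f=\sup_{t>0}|\M_t^\alpha f|$, one asks when
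\begin{equation}\label{e1.2}
\|\M^\alpha f\|_{L^p(\Rn)}\leq C\|f\|_{L^p(\Rn)},\qquad f\in\mathcal S(\Rn).
\end{equation}
Stein obtained \eqref{e1.2} for $\re\alpha>1-n+n/p$ if $1<p\leq2$, and for $\re\alpha>(2-n)/p$ if $p\geq2$. The case $n=2$, $\alpha=0$, $p>2$ is Bourgain's theorem \cite{Bo}. Mockenhaupt, Seeger and Sogge \cite{MSS} derived it from local smoothing for the wave equation, and Miao, Yang and Zheng \cite{MYZ} used the same connection to enlarge Stein's range. For radial functions and real $\alpha>(1-n)/2$, the exact range was found by Nowak, Roncal and Szarek \cite{NRS}. Further history can be found in Roncal's survey \cite{Ro}.

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Liu, Shen, Song and Yan \cite{LSSY}]\label{th1.1}
Let $2\leq p\leq\infty$ and $\alpha\in\mathbb C$.
\begin{enumerate}[\rm(i)]
\item If $n\geq2$ and \eqref{e1.2} holds, then
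$$\re\alpha\geq\max\Big\{\frac1p-\frac{n-1}2,\ -\frac{n-1}p\Big\}.$$
\item If $n=2$ and
$$\re\alpha>\max\Big\{\frac1p-\frac12,\ -\frac1p\Big\},$$
then \eqref{e1.2} holds.
\end{enumerate}
\end{theorem}

The proof in \cite{LSSY} expands the Bessel multiplier of $\M_t^\alpha$ into two half-waves and a remainder. For (i), it constructs oscillating examples for which the two waves do not cancel. F.~Zhang \cite{Zh} gave a shorter proof of (i) with a radial oscillating example, again through Bessel asymptotics. For (ii), the argument of \cite{LSSY}, presented also in \cite{Ro}, combines the expansion with fixed-time $L^p$ bounds for Fourier integral operators, a Sobolev inequality in $t$, the Littlewood--Paley inequality and local smoothing.

We replace the expansion by two exact formulas, obtained by slicing the integral \eqref{e1.1} along spheres and along hyperplanes. The first expresses $\int f$ as a fractional integral of $\M_t^\alpha f(x)$ in the variable $t^2$. When $\re\alpha<1$, it shows that
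$$\M^\alpha f(x)\geq c\,\delta^{\re\alpha-1}\Big|\int_\Rn f\Big|$$
whenever $f$ is supported in a shell centered at $x$, of thickness $\delta$ and radius about $1$. Nonnegative test functions therefore suffice for every complex order, and there is no cancellation to rule out. The second formula writes $\M_t^\alpha$ as an average of wave propagators. H\"older's inequality then removes the supremum over $t$ in a dyadic interval.

Our proof of (i) is self-contained. As in \cite{LSSY}, part (ii) rests on the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}, which we state as Theorem~\ref{th2.3} and do not reprove. Apart from that theorem we use only textbook facts: Bernstein's inequality and the theorems of Plancherel, Riesz--Thorin, Mikhlin and Hardy--Littlewood.

The ingredients are classical. Stein \cite{St} related different orders by fractional integration and applied the Cauchy--Schwarz inequality to obtain upper bounds; see \cite{Kw} for a recent account of such relations. We use the relation for lower bounds. The second formula is Poisson's integral for the Bessel function \cite[Chapter IV]{SW}, and our use of H\"older's inequality is an $L^p$ version of Stein's device. The test sets are the usual focusing and Knapp examples for $\alpha=0$ (see \cite{SS}), and the first is also mentioned in \cite{Kw} for derivatives of spherical means. The summation over dyadic scales follows \cite{MSS,MYZ,LSSY}.

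Section 2 contains the two formulas and the statement of the local smoothing theorem. Parts (i) and (ii) of Theorem~\ref{th1.1} are proved in Sections 3 and 4, respectively.

\section{Preliminary results}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ and $\|f\|_{W^{\sigma,p}}=\|(1-\Delta)^{\sigma/2}f\|_p$. Constants $C$ may depend on $n$, $p$, $\alpha$ and $\sigma$.

The kernel $m_\alpha(y)=\Gamma(\alpha)^{-1}(1-|y|^2)_+^{\alpha-1}$ of $\M_1^\alpha$ satisfies
$$m_\alpha=\alpha\, m_{\alpha+1}-\tfrac12\,y\cdot\nabla m_{\alpha+1},\qquad \re\alpha>0.$$
This identity continues $m_\alpha$ to an entire family of distributions supported in the closed unit ball. Thus $\M_t^\alpha$ has the multiplier $\widehat{m_\alpha}(t\xi)$, where $\widehat{m_\alpha}$ is smooth in $\xi$ and entire in $\alpha$.

We first slice along spheres.

\begin{lemma}\label{le2.1}
Let $\re\alpha<1$, $x\in\Rn$ and $0<A<B$. If $f\in C_c^\infty(\Rn)$ is supported in $\{y:A\leq|x-y|^2\leq B\}$, then
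\begin{equation}\label{e2.1}
\int_\Rn f(y)\dd y=\frac1{\Gamma(1-\alpha)}\int_A^B(B-s)^{-\alpha}\,s^{n/2+\alpha-1}\,\M^\alpha_{\sqrt s}f(x)\dd s.
\end{equation}
\end{lemma}

\begin{proof}
For a smooth function $G$ on $\R$ vanishing on $(-\infty,A]$, consider the Riemann--Liouville integral
$$I^zG(s)=\frac1{\Gamma(z)}\int_0^\infty r^{z-1}G(s-r)\dd r,\qquad \re z>0.$$
The relation $I^zG=I^{z+N}G^{(N)}$ continues it to an entire function of $z$. For every $z$, the function $I^zG$ is smooth and vanishes on $(-\infty,A]$. The Beta integral, applied to $I^{z+N}G^{(N)}$ with $N$ large, gives $I^wI^zG=I^{w+z}G$ for $\re w>0$ and all $z\in\mathbb C$.

Now take
$$G(s)=\frac12\,s^{n/2-1}\int_{\mathbb S^{n-1}}f(x-\sqrt s\,\theta)\dd\theta\quad(s>0),\qquad G(s)=0\quad(s\leq0).$$
This is a smooth function supported in $[A,B]$. In polar coordinates, \eqref{e1.1} reads
$$I^zG(s)=s^{n/2+z-1}\,\M^z_{\sqrt s}f(x),\qquad s>0,$$
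for $\re z>0$, and hence for all $z$ by analyticity. Also $I^1G(B)=\int f$. So \eqref{e2.1} is the identity $I^1G(B)=I^{1-\alpha}I^\alpha G(B)$.
\end{proof}

Next we slice along hyperplanes.

\begin{lemma}\label{le2.2}
Let $\re\alpha>-(n-1)/2$. Then $\widehat{m_\alpha}$ is bounded, and for $f\in\mathcal S(\Rn)$,
\begin{equation}\label{e2.2}
\M_t^\alpha f(x)=c_\alpha\int_{-1}^1(1-s^2)^{\alpha+(n-3)/2}\,e^{its\sqrt{-\Delta}}f(x)\dd s,
\end{equation}
where $c_\alpha=\pi^{(n-1)/2}/\Gamma(\alpha+(n-1)/2)$.
\end{lemma}

\begin{proof}
If $\re\alpha>0$ and $|s|<1$, the Beta integral gives
$$\int_{\R^{n-1}}m_\alpha(s,y')\dd y'=c_\alpha(1-s^2)^{\alpha+(n-3)/2}.$$
Since $m_\alpha$ is radial, it follows that
$$\widehat{m_\alpha}(\xi)=c_\alpha\int_{-1}^1(1-s^2)^{\alpha+(n-3)/2}e^{is|\xi|}\dd s.$$
Both sides are holomorphic in $\re\alpha>-(n-1)/2$, so they agree there. Fourier inversion gives \eqref{e2.2}.
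\end{proof}

Finally, we record the result needed for part (ii).

\begin{theorem}[{Guth, Wang and Zhang \cite[Theorem 1.2]{GWZ}}]\label{th2.3}
Let $4\leq p<\infty$ and $\sigma>1/2-2/p$. If $u$ solves $\partial_t^2u=\Delta u$ in $\R^2\times\R$ with $u(\cdot,0)=u_0$ and $\partial_tu(\cdot,0)=u_1$, then
$$\|u\|_{L^p(\R^2\times[1,2])}\leq C\big(\|u_0\|_{W^{\sigma,p}}+\|u_1\|_{W^{\sigma-1,p}}\big).$$
\end{theorem}

\section{Proof of {\rm (i)} of Theorem~\ref{th1.1}}

Both necessary conditions come from the following test.

\begin{proposition}\label{prop3.1}
Suppose that $\re\alpha<1$ and that \eqref{e1.2} holds. Let $0<\delta<1/9$, and let $E,X\subset\Rn$ be nonempty bounded open sets. Assume that for each $x\in X$ there is $A\in[1/4,4]$ with
\begin{equation}\label{e3.1}
A\leq|x-y|^2\leq A+9\delta\qquad\text{for all }y\in E.
\end{equation}
Then
\begin{equation}\label{e3.2}
\delta^{\re\alpha-1}\,|E|^{1-1/p}\,|X|^{1/p}\leq C,
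\end{equation}
with $C$ independent of $\delta$, $E$ and $X$.
\end{proposition}

\begin{proof}
Choose $f\in C_c^\infty(E)$ with $0\leq f\leq1$ and $\int f\geq|E|/2$. For $x\in X$, apply Lemma~\ref{le2.1} with $B=A+9\delta$. Since $[A,B]\subset[1/4,5]$, we get
$$|E|\leq C\,\M^\alpha f(x)\int_A^B(B-s)^{-\re\alpha}\dd s\leq C\delta^{1-\re\alpha}\,\M^\alpha f(x).$$
Take the $L^p(X)$ norm, and use \eqref{e1.2} together with $\|f\|_p\leq|E|^{1/p}$.
\end{proof}

\begin{proof}[Proof of {\rm (i)} of Theorem~\ref{th1.1}]
Both lower bounds in (i) are at most $0$, so we may assume $\re\alpha<1$.

First take a shell and a small ball at its center:
$$E=\{y:1<|y|<1+\delta\},\qquad X=\{x:|x|<\delta\}.$$
Here $1-\delta<|x-y|<1+2\delta$, so \eqref{e3.1} holds with $A=(1-\delta)^2$. As $|E|\approx\delta$ and $|X|\approx\delta^n$, inequality \eqref{e3.2} becomes
$$\delta^{\re\alpha+(n-1)/p}\leq C.$$
Letting $\delta\to0$ gives $\re\alpha\geq-(n-1)/p$.

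Next write $x=(x_1,x')\in\R\times\R^{n-1}$, and take a plate and a tube normal to it:
$$E=\{y:-\delta<y_1<0,\ |y'|<\delta^{1/2}\},\qquad X=\{x:1<x_1<2,\ |x'|<\delta^{1/2}\}.$$
Here $x_1^2\leq|x-y|^2\leq(x_1+\delta)^2+4\delta\leq x_1^2+9\delta$, so \eqref{e3.1} holds with $A=x_1^2$. As $|E|\approx\delta^{(n+1)/2}$ and $|X|\approx\delta^{(n-1)/2}$, inequality \eqref{e3.2} becomes
$$\delta^{\re\alpha+(n-1)/2-1/p}\leq C.$$
Letting $\delta\to0$ gives $\re\alpha\geq1/p-(n-1)/2$.
\end{proof}

\section{Proof of {\rm (ii)} of Theorem~\ref{th1.1}}

The passage from local smoothing to \eqref{e1.2} is the same in every dimension. The following statement corresponds to \cite[Proposition 4.1]{LSSY}.

\begin{proposition}\label{prop4.1}
Let $n\geq2$, $2\leq p<\infty$ and $\sigma\geq0$. Suppose that
\begin{equation}\label{e4.1}
\big\|e^{it\sqrt{-\Delta}}f\big\|_{L^p(\Rn\times[1,2])}\leq C\|f\|_{W^{\sigma,p}},\qquad f\in\mathcal S(\Rn).
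\end{equation}
Then \eqref{e1.2} holds whenever
\begin{equation}\label{e4.2}
\gamma:=\re\alpha+\frac{n-1}2-\frac1p>\sigma.
\end{equation}
\end{proposition}

Fix an even function $\varphi\in C_c^\infty(\R)$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We begin with one frequency scale and one dyadic interval of radii.

\begin{lemma}\label{le4.2}
Assume \eqref{e4.1} and \eqref{e4.2}. If $\lambda\geq1$, $g\in\mathcal S(\Rn)$ and $\hat g$ is supported in $\{\lambda/2\leq|\xi|\leq2\lambda\}$, then
$$\Big\|\sup_{1/2\leq t\leq1}|\M_t^\alpha g|\Big\|_p\leq C\lambda^{\sigma-\gamma}\|g\|_p.$$
\end{lemma}

\begin{proof}
Fix an integer $N>\gamma$ and put
$$h=\lambda^N(-\Delta)^{-N/2}g,\qquad u(x,s)=e^{is\sqrt{-\Delta}}g(x),\qquad v(x,s)=e^{is\sqrt{-\Delta}}h(x).$$
Then $u=(i\lambda)^{-N}\partial_s^Nv$. Moreover $\|h\|_p\leq C\|g\|_p$, because $h$ is the convolution of $g$ with an $L^1$-normalized dilate of a fixed Schwartz function.

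For $0<T\leq1/2$, the Fourier transform of $g_T=g(T\,\cdot)$ is supported in $\{|\xi|\leq2\lambda\}$. Bernstein's inequality gives $\|g_T\|_{W^{\sigma,p}}\leq C\lambda^\sigma\|g_T\|_p$. Applying \eqref{e4.1} to $g_T$ and changing variables, we find
$$\|u\|_{L^p(\Rn\times[T,2T])}\leq CT^{1/p}\lambda^\sigma\|g\|_p.$$
Sum over $T=2^{-1},2^{-2},\dots$, and treat negative times by complex conjugation. The same argument applies to $h$, and so
\begin{equation}\label{e4.3}
\|u\|_{L^p(\Rn\times[-1,1])}+\|v\|_{L^p(\Rn\times[-1,1])}\leq C\lambda^\sigma\|g\|_p.
\end{equation}

Since $\gamma>0$, Lemma~\ref{le2.2} applies. Its weight $k(s)=(1-s^2)^{\alpha+(n-3)/2}$ has modulus $(1-s^2)^{\gamma-1/p'}$, where $1/p+1/p'=1$. Split it on $(-1,1)$ as
$$k=k_0+k_1,\qquad k_0(s)=k(s)\,\varphi\big(\lambda(1-s^2)\big).$$
The function $k_0$ is supported where $1-s^2\leq2/\lambda$. The function $k_1$ is smooth, is supported where $1-s^2\geq1/\lambda$, and satisfies $|k_1^{(N)}(s)|\leq C(1-s^2)^{\gamma-N-1/p'}$. As $0<\gamma<N$, integration gives
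\begin{equation}\label{e4.4}
\|k_0\|_{L^{p'}(-1,1)}+\lambda^{-N}\|k_1^{(N)}\|_{L^{p'}(-1,1)}\leq C\lambda^{-\gamma}.
\end{equation}
Integrate by parts $N$ times in the part of \eqref{e2.2} containing $k_1$. There are no boundary terms, and we obtain
$$\M_t^\alpha g(x)=c_\alpha\int_{-1}^1k_0(s)\,u(x,ts)\dd s+c_\alpha\Big(\frac i{\lambda t}\Big)^N\int_{-1}^1k_1^{(N)}(s)\,v(x,ts)\dd s.$$
By H\"older's inequality and \eqref{e4.4}, for every $t\in[1/2,1]$,
$$|\M_t^\alpha g(x)|\leq C\lambda^{-\gamma}\big(\|u(x,\cdot)\|_{L^p(-1,1)}+\|v(x,\cdot)\|_{L^p(-1,1)}\big).$$
The right side does not depend on $t$. Take the $L^p$ norm in $x$ and use \eqref{e4.3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop4.1}]
For $l\in\Z$, let $S_l$ be the operator with multiplier $\varphi(2^{-l}|\xi|)$, and put $P_l=S_l-S_{l-1}$. Then
\begin{equation}\label{e4.5}
\Big(\sum_{l\in\Z}\|P_lf\|_p^p\Big)^{1/p}\leq C\|f\|_p,
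\end{equation}
by interpolation between $p=2$ (Plancherel) and $p=\infty$ (Young). For $t\in J_l:=[2^{-l-1},2^{-l}]$ we decompose
$$\M_t^\alpha f=\M_t^\alpha S_lf+\sum_{j\geq1}\M_t^\alpha P_{l+j}f.$$
The series converges pointwise, since $\widehat{m_\alpha}$ is bounded and $\hat f$ is integrable.

The functions $\widehat{m_\alpha}(\tau\xi)\varphi(|\xi|)$, $1/2\leq\tau\leq1$, form a bounded subset of $C_c^\infty(\Rn)$. Hence, for $t\in J_l$, the kernel of $\M_t^\alpha S_l$ is bounded by $C2^{ln}(1+2^l|x|)^{-n-1}$. It follows that $|\M_t^\alpha S_lf|\leq CMf$, where $M$ is the Hardy--Littlewood maximal operator. Consequently
$$\M^\alpha f\leq CMf+\sum_{j\geq1}\Big(\sum_{l\in\Z}\,\sup_{t\in J_l}|\M_t^\alpha P_{l+j}f|^p\Big)^{1/p}.$$
Lemma~\ref{le4.2}, applied with $\lambda=2^j$ and $g(x)=(P_{l+j}f)(2^{-l}x)$, gives
$$\Big\|\sup_{t\in J_l}|\M_t^\alpha P_{l+j}f|\Big\|_p\leq C2^{j(\sigma-\gamma)}\|P_{l+j}f\|_p.$$
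Together with \eqref{e4.5}, this yields
$$\|\M^\alpha f\|_p\leq C\|f\|_p+C\sum_{j\geq1}2^{j(\sigma-\gamma)}\|f\|_p\leq C\|f\|_p.\qedhere$$
\end{proof}

\begin{proof}[Proof of {\rm (ii)} of Theorem~\ref{th1.1}]
If $p=\infty$, then $\re\alpha>0$ and $m_\alpha\in L^1$, so \eqref{e1.2} is immediate. Let $2\leq p<\infty$. We claim that \eqref{e4.1} holds on $\R^2$ for every
$$\sigma>\sigma_p:=\max\{0,\ 1/2-2/p\}.$$
For $p\geq4$, this is Theorem~\ref{th2.3} with $u_0=f$ and $u_1=i\sqrt{-\Delta}f$, since $\|u_1\|_{W^{\sigma-1,p}}\leq C\|f\|_{W^{\sigma,p}}$ by Mikhlin's theorem. For $2\leq p<4$ and $\sigma>0$, interpolate the $L^2$ and $L^4$ bounds for $e^{it\sqrt{-\Delta}}(1-\Delta)^{-\sigma/2}$, the former being Plancherel's theorem.

The hypothesis of (ii) says exactly that $\re\alpha+1/2-1/p>\sigma_p$. We can therefore choose $\sigma>\sigma_p$ satisfying \eqref{e4.2}, and Proposition~\ref{prop4.1} completes the proof.
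\end{proof}

\begin{remark}\rm
i) In the first example of Section 3, the number $A$ does not depend on $x$. One may then apply Minkowski's inequality in \eqref{e2.1} instead of taking a supremum. Since all the operators $\M_t^\alpha$ have the same $L^p$ norm, boundedness of $\M_1^\alpha$ alone forces $\re\alpha\geq-(n-1)/p$. This recovers \cite[Proposition 3.1]{LSSY}.

ii) Sogge's local smoothing conjecture \cite{So} asserts \eqref{e4.1} for all $2\leq p<\infty$ and $\sigma>\max\{0,(n-1)/2-n/p\}$. In any dimension where it holds, Proposition~\ref{prop4.1} shows that strict inequality in (i) of Theorem~\ref{th1.1} is sufficient for \eqref{e1.2}. A proof of the conjecture in all dimensions has been announced in \cite{OA}; see the discussion in \cite{Ro}. We have not used that result.
\end{remark}

\end{document}
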